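\documentclass[a4paper,UKenglish]{lipics-v2019}

\title{Dynamic Complexity Meets Graph Minors: Disjoint Paths are in DynFO}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\titlerunning{Disjoint Paths are in DynFO}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc[500]{Theory of computation~Complexity theory and logic}
\ccsdesc[500]{Mathematics of computing~Graph theory}
\keywords{Dynamic complexity, disjoint paths, graph minors}
\nolinenumbers
\hideLIPIcs

\newcommand{\DynFO}{\textsf{\upshape DynFO}}
\newcommand{\DP}{\textsc{DisjointPaths}}
\newcommand{\msf}{\mathrm{MSF}}

\begin{document}
\maketitle

\begin{abstract}
A query belongs to the class \DynFO{} if first-order formulas can keep its result up to date while tuples are inserted into and deleted from the input. This paper shows that, for every fixed $k$, the $k$-disjoint paths query on undirected graphs is in \DynFO{}, and that the paths themselves can be maintained. No promise on the graph, no built-in order and no precomputation is needed. It follows that containment of a fixed minor or topological minor is in \DynFO{}, and hence so is membership in every minor-closed graph class. The dynamic program stores polynomially many partial solutions and, after each change, reassembles each of them from a constant number of old ones. Most of the paper is devoted to a structure theorem for lexicographically cheapest linkages, which guarantees that the partial solutions that are needed have been assembled in time.
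\end{abstract}

\section{Introduction}\label{sec:intro}

Dynamic complexity asks how hard it is to update the result of a query after a small change of the input. Its central class \DynFO{} \cite{PI97,DST95} consists of the queries for which the result, together with some auxiliary relations, can be updated by first-order formulas, and thus in constant parallel time. Reachability is in \DynFO{}, both in undirected \cite{PI97} and in directed graphs~\cite{DKMSZ18}.

This paper is about the classical generalisation of undirected reachability from one pair of terminals to $k$ pairs.
\begin{flushleft}
\begin{tabular}{r p{0.78\textwidth}}
\textbf{Problem:} & $k$-\DP\\
\textbf{Input:} & An undirected graph $G$ and vertices $s_1,t_1,\dots,s_k,t_k$\\
\textbf{Question:} & Are there pairwise vertex-disjoint paths $P_1,\dots,P_k$ such that $P_i$ leads from $s_i$ to $t_i$?
\end{tabular}
\end{flushleft}
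Robertson and Seymour proved that this problem can be solved in polynomial time for each fixed $k$ \cite{GM13}. It is the algorithmic core of their theory of graph minors: together with the Graph Minor Theorem \cite{GM20}, it yields a membership test for every minor-closed graph class.

Only fragments of this theory have been transferred to \DynFO{}, and they come with a promise on the input. All these properties can be maintained on graphs whose treewidth stays bounded \cite{DMSVZ19}, and planarity can be maintained if changes that would destroy it are rejected \cite{DKM23}. As far as we know, it has been open whether $k$-\DP{} is in \DynFO{} for any $k\ge2$. As our first main contribution, we answer this question for all $k$.

\begin{theorem}\label{thm:main}
For every $k$, the $2k$-ary query $k$-\DP{} is in \DynFO{} under insertions and deletions of edges. The dynamic program also maintains a solution for every tuple of terminals that has one.
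\end{theorem}

\begin{corollary}\label{cor:main}
The following queries on undirected graphs are in \DynFO{}.
\begin{enumerate}[(a)]
\item Every query that is definable in first-order logic with additional predicates for the queries $k$-\DP{}, $k\ge 1$.
\item For every fixed graph $H$, whether $H$ is a topological minor, and whether $H$ is a minor, of the input graph.
\item Membership in any fixed minor-closed class of graphs.
\end{enumerate}
\end{corollary}

Examples for (c) are embeddability into a fixed surface, linkless embeddability, having treewidth at most $w$, and being at most $w$ vertex deletions away from a planar graph. The input graph may leave and re-enter the class arbitrarily.

Our program shares the idea of a table with the one by which Schmidt, Schwentick, Vortmeier, Zeume and Kokkinis \cite{SSVZK20} maintain simple paths of a given length. Their program has a table of partial solutions, one for each pair of end points and each set of colours of a colour-coding. After a change, each entry is put together from constantly many old entries, and the colours keep these parts disjoint. Since the paths that we look for have unbounded length, we work with \emph{regions}, which are cut out of spanning forests. Our table has one entry for each region and each small set of end points (Section~\ref{sec:framework}).

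In contrast to \cite{SSVZK20}, we do not show that the table is always correct. We argue in hindsight instead. We fix a solution for the current graph and prove that, $j$ changes ago, it was a concatenation of $O(j)$ stored paths and single edges. This rests on our second main contribution, a covering theorem for lexicographically cheapest solutions (Theorem~\ref{thm:cover}). Its proof takes up Sections~\ref{sec:forests} and~\ref{sec:methods}, and colour-coding is used in its last step. From graph minor theory it uses two results as black boxes, the Vital Linkage Theorem and the Grid Theorem.

\subparagraph*{Related work}
Statically, disjoint paths and minors can be found in almost-linear time~\cite{KPS24}, and explicit bounds on the dependence on $k$ are known \cite{CGKTW26}. These algorithms delete irrelevant vertices one after the other, which our program never does. First-order logic with disjoint-paths predicates was introduced in \cite{SSV23}. Recent work on \DynFO{} covers reachability under large changes \cite{DKMTVZ20}, matchings in restricted graph classes \cite{DGJMST21}, and isomorphism of planar graphs \cite{DKTVZ26}.

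Several of our ingredients have predecessors. Tables with one entry for each interval of the input were used for formal languages in \cite{GMS12} and for the knapsack problem in \cite{SSVZK20}. Spreading a computation over many change steps is the idea of the muddling technique \cite{DMSVZ19}; unlike there, our program is never restarted. Theorem~\ref{thm:cover} resembles the fact that, after $j$ edge failures, a shortest path is a concatenation of $O(j)$ old shortest paths and edges \cite{ABKCM02}. Choosing a linkage extremal with respect to a subgraph, so that the Vital Linkage Theorem bounds the treewidth of their union, is a standard device \cite{GM22,GST23}. We apply it to minimum spanning forests. Extracting parallel subpaths of a linkage by Ramsey arguments in order to reroute it is in the spirit of \cite{KW10}.

\section{Preliminaries}\label{sec:prelim}

Graphs are finite, simple and undirected, and ``disjoint'' means vertex-disjoint. A path may consist of a single vertex. A path is \emph{divided into segments} by partitioning its vertices into non-empty consecutive subpaths. An edge \emph{leaves} a vertex set $D$ if exactly one of its ends is in $D$.

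\subparagraph*{Dynamic Complexity}
We use the setting of \cite{PI97}, as presented in \cite{SSVZK20}. The input is a graph on a fixed finite vertex set $V$, and a change inserts or deletes one edge. A dynamic program has finitely many auxiliary relations over $V$. For each of them and each type of change, a first-order formula defines the new relation from the changed edge, the input and the old auxiliary relations. Initially, the graph has no edges and the auxiliary relations are empty. A query is in \DynFO{} if, for some program, a designated auxiliary relation equals the query result after every change. Update formulas can be nested, so the definition of one new relation may refer to new relations that were defined before.

\subparagraph*{Linkages, flows and costs}
A \emph{$k$-linkage} for $(s_1,t_1,\dots,s_k,t_k)$ is a solution of $k$-\DP{} for these terminals. For vertex sets $A,B$ of equal size, a \emph{flow} from $A$ to $B$ is a set of $|A|$ disjoint oriented paths, each starting in $A$ and ending in $B$. Thus a flow may pair up its ends in any way. We identify linkages and flows with the union of their paths.

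The edges of our graphs are linearly ordered from \emph{light} to \emph{heavy}, and the $i$-th edge $e$ has cost $c(e)=2^i$. Among two different edge sets, the cheaper one is the one that lacks the heaviest edge of their symmetric difference. This comparison only depends on the order. A linkage is \emph{cheapest} if it has minimum cost among the linkages for its terminals. A flow from $A$ to $B$ is \emph{cheapest in $H$} if it has minimum cost among the flows from $A$ to $B$ in the graph $H$. Both are unique.

We write $\msf(H)$ for the minimum spanning forest of $H$, and use three standard facts.
\begin{description}
\item[(F1)] An edge is in $\msf(H)$ if and only if it is not the heaviest edge of a cycle of $H$.
\item[(F2)] If $H'$ is a subgraph of $H$, then all edges of $\msf(H)$ that lie in $H'$ are in $\msf(H')$.
\item[(F3)] Adding an edge to $H$ removes at most one edge from $\msf(H)$.
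\end{description}
For a graph $G$ that is clear from the context and $X\subseteq V$, we let $T_X=\msf(G-X)$.

\subparagraph*{Treewidth}
A linkage is \emph{vital} in a graph if it contains all vertices and is the only linkage for its terminals.

\begin{theorem}[Vital Linkage Theorem \cite{GM21}]\label{thm:vital}
For every $k$ there is a number $w$ such that every graph with a vital $k$-linkage has treewidth at most $w$.
\end{theorem}

A graph of large treewidth contains a subdivision of a large wall. We only need the following consequence.

\begin{theorem}[Grid Theorem \cite{GM5}]\label{thm:grid}
For every $n$, every graph of sufficiently large treewidth has a connected subgraph of maximum degree at most $3$ and treewidth at least $n$.
\end{theorem}

The next lemma is well known. Its part (b) is the usual closure under least common ancestors, see e.g.~\cite{FLMS12}.

\begin{lemma}\label{lem:tw}
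Let $\Gamma$ have a tree decomposition whose bags have size at most $\omega$.
\begin{enumerate}[(a)]
\item There are no two families, each consisting of $\omega+1$ pairwise disjoint connected subgraphs of $\Gamma$, such that each member of the first family meets each member of the second.
\item Every $K\subseteq V(\Gamma)$ is contained in a set $Z$ with $|Z|\le 2\omega|K|$ such that each component of $\Gamma-Z$ has at most $2\omega$ neighbours in $Z$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The unions of one member of each family are connected and intersect pairwise, so some bag meets all of them. But every bag misses a member of each family.

(b) Root the decomposition. For each $v\in K$ mark a node whose bag contains $v$, and close the marked nodes under least common ancestors. At most $2|K|$ nodes are marked, and each component of the unmarked nodes is adjacent to at most two of them. Let $Z$ be the union of the marked bags.
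\end{proof}

\section{A Framework for Maintaining Paths}\label{sec:framework}

In this section we state the covering theorem, describe the dynamic program, and derive its correctness from the covering theorem. We begin with an example that explains why partial solutions are confined to parts of the graph.

\begin{example}
Consider a long ladder, one of whose rails is closed to a cycle by an additional edge $e$. Two rungs can be joined by a flow of two paths that uses no edge of the other rail: the paths go around the cycle in opposite directions. A table of such flows is of no help when $e$ is deleted, since then the second rail is needed. A flow that is confined to the part of the ladder between the two rungs survives the deletion.
\end{example}

\subsection{Slices}

The following notion describes the parts of a linkage that the program will be able to assemble.

\begin{definition}\label{def:slice}
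Let $L$ be a linkage in $G$. An \emph{$r$-slice} of $L$ is a pair $(R,D)$, with $D\subseteq V$, such that
\begin{enumerate}[(1)]
\item $R$ is a flow with at most $r$ paths, each of which is contained in $L$;
\item $R$ is a cheapest flow in $G[D]$; and
\item for some $X\subseteq V\setminus D$ with $|X|\le r$, at most $r$ edges of $T_X$ leave $D$.
\end{enumerate}
The slice \emph{avoids} a set $K$ if $D\cap K=\emptyset$, and it \emph{covers} all paths that are contained in $R$.
\end{definition}

\begin{theorem}[Covering Theorem]\label{thm:cover}
For every $k$ there are integers $r,\gamma\ge1$ such that the following holds. Let $L$ be a cheapest $k$-linkage in an edge-ordered graph $G$, and let $K\subseteq V$. Then there is a set $M$ of at most $\gamma(|K|+1)$ vertices such that every path in $L-M$ is covered by an $r$-slice of $L$ that avoids $K$.
\end{theorem}

Slices are defined in terms of flows because a cheapest flow can be swept in such a way that every part of the sweep is a cheapest flow again.

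\begin{lemma}\label{lem:sweep}
Let $R$ be a cheapest flow in $H$. The vertices $v$ of $R$ can be assigned real intervals $[\lambda_v,\rho_v]$ such that the following holds.
\begin{enumerate}[(a)]
\item If $v$ follows $u$ on a path of $R$, then $\rho_u<\lambda_v$.
\item For a closed interval $J$, let $R|J$ be the subgraph of $R$ induced by the vertices whose interval meets $J$. It has at most one subpath of each path of $R$, and it is a cheapest flow in $H$.
\end{enumerate}
\end{lemma}
\begin{proof}
Replace each vertex $v$ of $H$ by an arc $(v^-,v^+)$ of capacity $1$ and cost $0$. Replace each edge $uv$ by arcs $(u^+,v^-)$ and $(v^+,u^-)$ of infinite capacity and cost $c(uv)$. Put a unit supply at $s^-$ for each first vertex $s$, and a unit demand at $t^+$ for each last vertex $t$, of a path of $R$. Integral solutions decompose into disjoint paths and cycles of positive cost, so $R$ corresponds to a minimum-cost solution. Hence there are node potentials under which no residual arc has negative reduced cost \cite[Chapter~9]{AMO93}.

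Let $\lambda_v$ and $\rho_v$ be the potentials of $v^-$ and $v^+$, with signs chosen such that
\begin{equation}\label{eq:dual}
\lambda_v-\rho_u\le c(uv)\qquad\text{for both orientations of every edge $uv$.}
\end{equation}
Equality holds if $v$ follows $u$ in $R$, which gives (a). Moreover, $\lambda_v\le\rho_v$ for vertices on $R$, and $\rho_v\le\lambda_v$ for all other vertices. For the latter we increase $\rho_v$ to $\lambda_v$, which preserves~\eqref{eq:dual}.

For (b), let $\lambda'_v$ and $\rho'_v$ be the points of $J$ that are closest to $\lambda_v$ and $\rho_v$. They also satisfy~\eqref{eq:dual}. Let $A$ and $B$ be the sets of first and of last vertices of the paths of $R|J$. Summing over its edges shows that every flow from $A$ to $B$ in $H$ has cost at least
\[
\sum_{t\in B}\rho'_t-\sum_{s\in A}\lambda'_s-\sum_{v\in V(H)}(\rho'_v-\lambda'_v).
\]
The flow $R|J$ attains this bound. Indeed, it contains all vertices with $\rho'_v>\lambda'_v$, and if $v$ follows $u$ in $R|J$, then $[\rho_u,\lambda_v]\subseteq J$ and thus $\lambda'_v-\rho'_u=c(uv)$.
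\end{proof}

\subsection{The dynamic program}

Fix $k$, let $r$ and $\gamma$ be as in Theorem~\ref{thm:cover}, and let $b=8\gamma$. The program has three kinds of auxiliary relations, which it updates in the given order. Sets of bounded size are represented by tuples, with one relation symbol for each combination of sizes.

\subparagraph*{The order}
The edges are ordered by the time of their latest insertion. A newly inserted edge thus becomes the heaviest one. Inserting an edge that is already present does not alter the order.

\subparagraph*{The forests}
For every $X$ with $|X|\le r$, the program stores $T_X$ and the relation ``$x\neq y$, and $v$ lies on the path from $x$ to $y$ in $T_X$''. An inserted edge is added to $T_X$ if it joins two trees. A deleted edge of $T_X$ is replaced by the lightest edge that reconnects the two parts, if there is one. The first-order formulas for these updates are those of \cite{PI97}, with $X$ as an additional parameter. By (F1) and the choice of the order,
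\begin{equation}\label{eq:stay}
\text{an edge of $T_X$ remains in $T_X$ until it is deleted from the graph.}
\end{equation}
A \emph{region} is the union of the vertex sets of at most $2r$ components of $T_X-C$, where $|X|\le r$ and $C$ is a set of at most $r$ edges. It is named by $X$, $C$ and one vertex of each component, and membership in it is first-order definable from such a name.

\subparagraph*{The table}
An \emph{index} consists of the name of a region $D$ and two sets $A,B$ with $|A|=|B|\le r$. The table entry of this index is either blank or a flow from $A$ to $B$ in $G[D]$. A flow is stored as the set of pairs $(u,v)$ such that $u$ occurs no later than $v$ on one of its paths.

A \emph{piece} is an edge of the graph or a subpath of a path in the table, traversed in either direction. Single vertices also count as pieces. The table is updated by one rule.
\begin{quote}
The new entry for $(D,A,B)$ is the flow of least cost among all flows from $A$ to $B$ in the new graph $G[D]$ in which every path is a concatenation of at most $4b$ old pieces. It is blank if there is no such flow.
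\end{quote}
This rule is first-order expressible. A piece is named by its ends and possibly an index. A candidate flow therefore has one of finitely many shapes and is named by a tuple of bounded length. From this tuple and the old table one can define the vertices and edges of each piece, and test whether the pieces fit together to disjoint paths from $A$ to $B$ in $G[D]$. Two candidates are compared by looking at the heaviest edge of their symmetric difference. All names of a candidate of least cost describe the same flow. So the new entry, including the order along its paths, is obtained by quantifying existentially over such a name.

\subparagraph*{The answer}
The program accepts $(s_1,t_1,\dots,s_k,t_k)$ if there is a linkage for these terminals in which every path is a concatenation of at most $4b$ current pieces. As a solution it reports the one of least cost among these linkages. This is first-order expressible in the same way.

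\subsection{Correctness in hindsight}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The program only accepts tuples that have a linkage. For the converse, consider a sequence of $t^*$ changes. Let $G_t$ be the graph at time $t$, that is, after $t$ changes, and let $G=G_{t^*}$. Fix terminals that have a linkage in $G$, and let $L$ be their cheapest linkage. In this proof, a slice is an $r$-slice of $L$ in $G$. We call a flow \emph{available} at time $t$ if each of its paths is a piece at time $t$. Let $K_j$ be the set of ends of the edges that occur in the last $j$ changes (in all changes, if $j\ge t^*$). Then $|K_j|\le 2j$.

\begin{claim}\label{cl:step}
Let $(R,D)$ be a slice that avoids $K_j$, and let $\max(0,t^*-j)<t\le t^*$. If each path of $R$ is a concatenation of at most $4b$ pieces at time $t-1$, then $R$ is available at time $t$.
\end{claim}
\begin{claimproof}
The edges with an end in $D$ are the same in $G_t$ and in $G$, and they are ordered in the same way. Thus $R$ is cheapest in $G_t[D]$. Let $X$ be as in Definition~\ref{def:slice}, and let $C$ be the set of edges of $\msf(G_t-X)$ that leave $D$. By \eqref{eq:stay} they also belong to $\msf(G-X)$, so $|C|\le r$. The flow $R$ meets at most $r$ trees of $\msf(G_t-X)$, and hence at most $2r$ components of $\msf(G_t-X)-C$. These components form a region $D'\subseteq D$ at time $t$. For the index that consists of $D'$ and the ends of $R$, the flow $R$ is a candidate, and no candidate is cheaper.
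\end{claimproof}

\begin{claim}\label{cl:hind}
For $0\le j\le t^*$, the flow of every slice that avoids $K_{2j+1}$ is available at time $t^*-j$.
\end{claim}
\begin{claimproof}
We use downward induction on $j$. Let $(R,D)$ avoid $K_{2j+1}$. If $2j+1\ge t^*$, then $R$ has no edges and there is nothing to show. Otherwise let $t_0=t^*-(2j+1)$. By induction, the flows of all slices that avoid $K_{4j+3}$ are available at time $t_0$. By Theorem~\ref{thm:cover} there is thus a set $M$ with $|M|\le\gamma(8j+7)$ such that every path in $L-M$ is a piece at time $t_0$.

Apply Lemma~\ref{lem:sweep} to $R$ and $G[D]$. For every closed interval $J$, the pair $(R|J,D)$ is again a slice that avoids $K_{2j+1}$. Take a closed interval that contains the intervals of all vertices of $R$, and cut it at the points $\lambda_v$, for $v\in M\cap V(R)$. This results in at most
\[
|M|+1\le 8\gamma(j+1)\le b^{j+1}
\]
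closed intervals, which we call elementary. If $v$ is an inner vertex of a path of $R|J$, then $\lambda_v$ lies in the interior of $J$. So, for elementary $J$, the paths of $R|J$ have no inner vertex in $M$. As all edges of $R$ are present at time $t_0$, each of these paths is then a concatenation of at most three pieces.

We show by induction on $s=1,\dots,j+1$ that $R|J$ is available at time $t_0+s$ whenever $J$ is a union of at most $b^s$ consecutive elementary intervals. Write $J$ as a union of at most $b$ consecutive intervals $J'$, each made up of at most $b^{s-1}$ elementary ones. A path of $R|J$ consists of at most one path of each $R|J'$, and two successive ones share an end or are joined by one edge of $R$. At time $t_0+s-1$, each path of $R|J'$ consists of at most three pieces if $s=1$, and of one piece if $s>1$. So $4b$ pieces suffice, and Claim~\ref{cl:step} applies.

For $s=j+1$ we obtain that $R$ is available at time $t_0+j+1=t^*-j$.
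\end{claimproof}

By Claim~\ref{cl:hind} for $j=0$ and Theorem~\ref{thm:cover} for $K_1$, there is a set $M$ with $|M|\le3\gamma$ such that every path in $L-M$ is a piece at time $t^*$. Each path of $L$ is therefore a concatenation of at most $3|M|+1\le4b$ pieces. The program accepts and reports $L$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
For (a), run the programs for the finitely many predicates in the formula, and evaluate the formula on their results.

Containing a subdivision of $H$ is definable as in (a). One quantifies the branch vertices and, for each subdivided edge, the first and the last inner vertex of its path. Then one asks for a linkage in which each branch vertex forms a path of its own. Furthermore, $H$ is a minor of a graph if and only if one of finitely many graphs is a topological minor of it, since a minimal subgraph with an $H$-minor is a subdivision of a graph of bounded size. This shows~(b).

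Part (c) follows since every minor-closed class is characterised by finitely many excluded minors \cite{GM20}.
\end{proof}

\section{Relationships between Linkages and Spanning Forests}\label{sec:forests}

It remains to prove Theorem~\ref{thm:cover}, which is a statement about a single graph. From now on, we fix an edge-ordered graph $G$ and a cheapest $k$-linkage $L$ in it. All constants depend on $k$ only, unless stated otherwise.

For $X\subseteq V(L)$, let $G^X$ result from $G$ by deleting all edges that have an end in $X$ and do not belong to $L$. Let $F^X=\msf(G^X)$. Apart from the vertices in $X$, the graph $G^X$ consists of $G-X$ and at most $2|X|$ further edges. So, by (F3),
\begin{equation}\label{eq:TF}
\text{at most $2|X|$ edges of $T_X$ are not in $F^X$.}
\end{equation}
An \emph{$X$-chord} is a path in $F^X$ between two different vertices of $L$ that has neither an edge nor an inner vertex in $L$. Its ends are not in $X$. By (F2), it is also a $Y$-chord for every $Y$ with $X\subseteq Y\subseteq V(L)$ that contains none of its ends. The components of $F^X-V(L)$ are called the \emph{outer trees} of $F^X$. An outer tree is \emph{attached} to a vertex of $L$ if an edge of $F^X$ joins the two.

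\begin{lemma}\label{lem:unique}
Let $X\subseteq V(L)$.
\begin{enumerate}[(a)]
\item $L$ is the only linkage for its terminals in $L\cup F^X$.
\item The ends of an $X$-chord lie on different paths of $L$. An outer tree is joined to each path of $L$ by at most one edge of $F^X$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $L'$ be another such linkage. All degrees in the symmetric difference of $L$ and $L'$ are even. Its heaviest edge $e$ is thus the heaviest edge of a cycle of $G^X$, and so $e\notin F^X$. Since $L'\subseteq L\cup F^X$, the edge $e$ belongs to $L$ and not to $L'$. Hence $L'$ is cheaper than $L$, a contradiction.

(b) A chord with both ends on one path would yield a second linkage. Two edges from an outer tree to one path would yield such a chord or a cycle in $F^X$.
\end{proof}

It is important that the bound in the next proposition does not depend on the size of $X$.

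\begin{proposition}\label{prop:tw}
There is a constant $\omega\ge1$ such that, for every $X\subseteq V(L)$, the graph $L\cup F^X$ has a tree decomposition whose bags have size at most $\omega$.
\end{proposition}
\begin{proof}
By Theorem~\ref{thm:grid}, it suffices to bound the treewidth of every connected subgraph $W$ of $L\cup F^X$ that has maximum degree at most $3$. We may assume that $W$ meets $L$, since otherwise it is a tree. Each component of $W-V(L)$ is a tree with at least one and, by Lemma~\ref{lem:unique}(b), at most $k$ edges of $W$ to $V(L)$. In $L\cup W$, contract each such component into one of its neighbours in $W$, and discard parallel edges. The resulting graph $\Gamma$ has vertex set $V(L)$, and at most three components are contracted into each vertex.

A second linkage for the terminals of $L$ in $\Gamma$ would use an edge outside $L$. Undoing the contractions would turn it into a linkage in $L\cup W$ that also uses an edge outside $L$, contradicting Lemma~\ref{lem:unique}(a). So $L$ is vital in $\Gamma$, and $\Gamma$ has a tree decomposition of width at most $w$, for the constant $w$ of Theorem~\ref{thm:vital}.

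Call a vertex of $W-V(L)$ a port if it has a neighbour on $L$ in $W$. To each bag that contains a vertex $v$, add the at most $3k$ ports of the components that were contracted into $v$. For each component, take a tree decomposition of width at most $1$, add the ports of the component to all its bags, and attach it to a bag that contains these ports. The result is a tree decomposition of $L\cup W$ whose bags have size at most $(3k+1)(w+1)$.
\end{proof}

Bounded treewidth yields small vertex separators, whereas regions are cut out of a forest by removing few edges. The difference is caused by vertices with many chords. We will put such vertices into $X$, and the next lemma will ensure that this happens only a bounded number of times. Let $R$ be a subpath of $L$ that is divided into segments. A vertex $z$ of $L$ is a \emph{hub} for $R$ if there is a set $Y\subseteq V(L)$ such that $z$ is joined to every segment of $R$ by a $Y$-chord. The set $Y$ may depend on $z$.

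\begin{lemma}\label{lem:hubs}
A subpath $R$ of $L$ that is divided into at least seven segments has at most $2k$ hubs.
\end{lemma}
\begin{proof}
We write $R[p,q]$ for the subpath of $R$ between $p$ and $q$. Consider two $Y$-chords from a hub to different vertices $p,q$ of $R$. They share no inner vertex, by Lemma~\ref{lem:unique}(b), and thus form a cycle of $G^Y$ together with $R[p,q]$. By (F1), the heaviest edge of this cycle lies on $R[p,q]$. We refer to this observation as $(*)$.

Let $P$ be the path of $L$ that contains $R$. No hub lies on $P$. If there are more than $2k$ hubs, then three hubs $z_1,z_2,z_3$ lie, in this order, on a path $Q\ne P$ of $L$. Choose chords $C_1,C_2,C_3,C_4$ that lead from $z_2,z_1,z_3,z_2$ to vertices $p_1,p_2,p_3,p_4$ in the segments $1,3,5,7$, respectively. We apply $(*)$ to each of them together with a chord of the same hub to a neighbouring segment. This shows, for all $i<j$, that $R[p_i,p_j]$ has an edge that is heavier than all edges of $C_i$ and $C_j$.

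If $C_i$ and $C_j$ share an inner vertex, their union contains a path from $p_i$ to $p_j$ without inner vertices on $L$. Using it instead of $R[p_i,p_j]$ gives a cheaper linkage.

Otherwise, reroute $P$ between $p_1$ and $p_4$ along $C_1$ and $C_4$, and thus through $z_2$. Reroute $Q$ between $z_1$ and $z_3$ along $C_2$, $R[p_2,p_3]$ and $C_3$. The result is a linkage for the same terminals. Its only new edges are those of the four chords, and it uses no edge of $R[p_1,p_2]$ or $R[p_3,p_4]$. So it is cheaper than $L$, again a contradiction.
\end{proof}

\section{Methods for Covering Linkages}\label{sec:methods}

The proof of Theorem~\ref{thm:cover} combines three methods. By Ramsey arguments we find, along every long subpath of $L$, a bounded number of parallel subpaths whose chords stay close by. By a flow argument we find a slice within such a configuration. By colour-coding we show that only few of these configurations are spoilt by the set $K$.

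\subsection{Ramsey arguments}

\begin{definition}
A \emph{bundle} of width $a$ and length $m$ consists of a set $X\subseteq V(L)$ and disjoint oriented paths $R_1,\dots,R_a$ in $L-X$, its \emph{strands}, each of which is divided into $m$ segments. The \emph{slab} $S_i$ is the set of vertices of the $i$-th segments. We require the following.
\begin{description}
\item[(B1)] For each $i$, the $i$-th segments form a connected graph $\hat S_i$ together with at most $a-1$ suitable $X$-chords that have both ends in $S_i$.
\item[(B2)] Each vertex of $X$ is a hub for some strand.
\end{description}
The slabs $S_i$ with $1<i<m$ are \emph{inner} slabs. The bundle is \emph{closed} if every $X$-chord with one end in an inner slab $S_i$ has its other end in $S_{i-1}\cup S_i\cup S_{i+1}$. It is \emph{small} if $a\le\omega$ and $|X|\le 2k\omega$.
\end{definition}

If we merge consecutive slabs of a bundle, or drop slabs at its ends, we get a bundle again. Dropping slabs at the ends also preserves closedness. In a closed bundle, no outer tree of $F^X$ is attached to two inner slabs that are not neighbours. In particular, the graphs $\hat S_i$ of such slabs are disjoint.

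\begin{proposition}\label{prop:closed}
For every $\ell$ there is an $m$, depending on $k$ and $\ell$ only, such that the following holds. If a subpath $P$ of $L$ is divided into $m$ segments, then there is a small closed bundle of length $\ell$ whose first strand is a subpath of $P$, and such that each segment of this strand contains a segment of $P$.
\end{proposition}
\begin{proof}
Let $m_0=\max\{7,(\omega+1)(\omega k+1)\}$. We first observe that every bundle of width $a\le\omega+1$ and length at least $m_0$ is small. Each $\hat S_i$ meets at most $\omega$ outer trees, and each of those is attached to at most $k$ vertices. So $\hat S_i$ meets at most $\omega k$ other graphs $\hat S_j$, and $\omega+1$ of these graphs are pairwise disjoint. They all meet every strand. Hence $a\le\omega$, by Proposition~\ref{prop:tw} and Lemma~\ref{lem:tw}(a). Lemma~\ref{lem:hubs} then yields $|X|\le2k\omega$.

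Next we show that for every $n$ there is a number $f(n)\ge n$ such that a small bundle of length $f(n)$ can be turned into a bundle of length $n$ that either is closed and small, or has a value of $a+|X|$ that is larger by one. The first strand will only be changed by dropping and merging segments.

Call a quadruple $0\le p<p'<q'<q\le f(n)$ \emph{leaky} if some $X$-chord joins a vertex of $S_{p'+1}\cup\dots\cup S_{q'}$ to a vertex outside $S_{p+1}\cup\dots\cup S_q$. Let $n'=\omega(k+\omega+2k\omega)n^3+2$. If $f(n)$ is large enough, Ramsey's theorem gives $p_0<\dots<p_{n'}$ such that all or none of their quadruples are leaky. We pass to the bundle of length $n'$ whose $i$-th slab is $S_{p_{i-1}+1}\cup\dots\cup S_{p_i}$.

If no quadruple is leaky, then the quadruples $(p_{i-2},p_{i-1},p_i,p_{i+1})$ show that this bundle is closed. We shorten it to length $n$.

Otherwise, the quadruples $(p_0,p_{i-1},p_i,p_{n'})$ show that the $i$-th slab, for each $1<i<n'$, has an $X$-chord to a vertex $y_i$ that is on no strand. Removing the strands and $X$ from $L$ leaves at most $k+\omega+2k\omega$ paths. So $n^3$ of these chords start on the same strand and end on the same remaining path $Q$. Among them are $n$ chords whose ends $y_i$ are all equal, or are strictly monotone along $Q$, by the Erd\H{o}s--Szekeres theorem. We merge slabs such that $n$ slabs remain and one of these chords starts in each of them.
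\begin{itemize}
\item If the ends are all equal to $z$, then $z$ is a hub for a strand, and we add $z$ to $X$. The chords for (B1) do not end in $z$, so they remain chords.
\item If the ends are monotone, we add $Q$ as a new strand. We orient and divide it such that its $i$-th segment contains the end of the $i$-th chord. These chords re-establish (B1).
\end{itemize}

Now let $d=(2k+1)\omega$ and $m=f^{d}(\max\{\ell,m_0\})$, where $f^d$ is the $d$-fold iterate of $f$. We start from the bundle with the single strand $P$ and $X=\emptyset$, and repeat the above step. By the first observation, all bundles that arise are small and thus satisfy $a+|X|\le d$. So one of the first $d$ steps produces a closed bundle, which we shorten to length $\ell$.
\end{proof}

\subsection{Flows}

\begin{proposition}\label{prop:slice}
There are constants $\ell_0$ and $r$ such that, for every small closed bundle of length $\ell_0$, some segment of the first strand is covered by an $r$-slice $(R,D)$ of $L$. Every vertex of $D$ lies in a slab or in an outer tree of $F^X$ that is attached to a slab.
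\end{proposition}
\begin{proof}
Let $\beta=4\omega+4$, $\ell_1=3(4\omega+1)\beta$, $\ell_0=\omega!\,\ell_1+2$ and $r=2\cdot4^\omega+4k\omega$. Assign each outer tree that is attached to a slab to the first slab to which it is attached. Let $U_i$ consist of $S_i$ and the vertices of the outer trees assigned to it. These sets are disjoint. For a range $I$ of indices, we write $S_I$ and $U_I$ for the respective unions. Since the bundle is closed, the following holds for all inner slabs $S_i$.
\begin{description}
\item[(C1)] An edge of $F^X$ with one end in $U_i$ has its other end in $U_{i-1}\cup U_i\cup U_{i+1}$.
\item[(C2)] If a path in $F^X$ visits $S_i$, then its next vertex on $L$, if any, is in $S_{i-1}\cup S_i\cup S_{i+1}$.
\end{description}

\subparagraph*{Step 1: a range in which the strands form a cheapest flow.}
Split the indices of the inner slabs into $\omega!$ consecutive ranges of length $\ell_1$. For each such range $I$, the part of $L$ in $U_I$ consists of one subpath of each strand. We regard it as a flow $R_I$ in $G[U_I]$.

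Suppose that every $R_I$ can be replaced by a cheaper flow in $G[U_I]$ with the same sets of ends. Each replacement induces a permutation of the $a$ strands. Two of the $\omega!+1$ prefix products of these permutations coincide, so the product over some non-empty sequence of consecutive ranges is the identity. We carry out the replacements in exactly these ranges. Afterwards the first vertex of each strand is still connected to its last vertex, by disjoint paths that avoid the rest of $L$. This yields a cheaper linkage for the terminals of $L$, a contradiction. So we can fix a range $I$ such that $R_I$ is cheapest in $G[U_I]$.

\subparagraph*{Step 2: a part of this flow that stays away from two buffers.}
Apply Lemma~\ref{lem:sweep} to $R_I$ and $G[U_I]$. For $i\in I$, let $J_i$ be the smallest interval that contains the intervals of all vertices of the $i$-th segment of the first strand. The intervals $J_i$ are pairwise disjoint. If $v$ follows $u$ in $R_I|J_i$, then $[\rho_u,\lambda_v]\subseteq J_i$. Hence the flows $R_I|J_i$ are pairwise edge-disjoint.

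At most $\omega\ell_1$ edges of $R_I$ join different slabs. So, for some $i$ in the middle third of $I$, the flow $R'=R_I|J_i$ has at most $3\omega$ such edges, and therefore meets at most $4\omega$ slabs. Each of the two other thirds of $I$ thus contains $\beta$ consecutive indices whose slabs are disjoint from $R'$. Let these be $p-\beta,\dots,p-1$ and $q+1,\dots,q+\beta$. We set $S=S_{[p,q]}$ and $U=U_{[p-\beta,q+\beta]}$. Each path of $R'$ lies within $S$ or is disjoint from $U$.

Let $R$ consist of the paths of $R'$ within $S$. It contains the $i$-th segment of the first strand. It is cheapest in $G[U]$, because a cheaper flow could be combined with the other paths of $R'$, and $R'$ is cheapest in $G[U_I]$.

\subparagraph*{Step 3: a small edge cut within the buffers.}
We claim that $F^X$ has fewer than $2\cdot4^\omega$ pairwise edge-disjoint paths from $S$ to $V\setminus U$. By (C1), the first vertex outside $U$ on such a path is in $U_{q+\beta+1}$ or in $U_{p-\beta-1}$. This vertex or its predecessor is on $L$, since outer trees are not split among the sets $U_j$. By (C2), the path therefore meets all of $S_{q+1},\dots,S_{q+\beta}$ or all of $S_{p-1},\dots,S_{p-\beta}$, and its first visits to these slabs occur in this order.

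If the claim fails, then by symmetry we may assume that there are $4^\omega$ edge-disjoint paths of the first kind. Divide each of them into a head, which ends with its first vertex in $S_{q+2\omega+2}$, and a tail, which consists of the remaining vertices. Two edge-disjoint paths in a forest share at most one vertex. So any two of our paths have disjoint heads or disjoint tails. By Ramsey's theorem, $\omega+1$ of them have pairwise disjoint heads, or $\omega+1$ of them have pairwise disjoint tails. But every head meets the $\omega+1$ disjoint connected graphs $\hat S_{q+2},\hat S_{q+4},\dots,\hat S_{q+2\omega+2}$, and every tail meets $\hat S_{q+2\omega+4},\hat S_{q+2\omega+6},\dots,\hat S_{q+4\omega+4}$. Both cases contradict Proposition~\ref{prop:tw} and Lemma~\ref{lem:tw}(a).

By the edge version of Menger's theorem, there is a set $D$ with $S\subseteq D\subseteq U$ that is left by fewer than $2\cdot 4^\omega$ edges of $F^X$. By \eqref{eq:TF}, it is left by at most $r$ edges of $T_X$. Moreover, $D$ is disjoint from $X$, we have $|X|\le r$, and $R$ is cheapest in $G[D]$. So $(R,D)$ is the desired slice.
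\end{proof}

\subsection{Colour-Coding}

The slices of Proposition~\ref{prop:slice} may contain vertices of $K$. We would like to bound how often this happens with the help of Lemma~\ref{lem:tw}(b). However, different bundles come with different sets $X$, and thus with different forests. A random colouring with two colours, as in \cite{AYZ95,CCC06}, provides one forest that serves a constant fraction of the bundles.

\begin{proof}[Proof of Theorem~\ref{thm:cover}]
Let $\ell_0$ and $r$ be as in Proposition~\ref{prop:slice}. Let $\ell=(2\omega+1)(\ell_0+1)+1$, and let $m$ be the number that Proposition~\ref{prop:closed} provides for $\ell$. Call a subpath of $L$ \emph{bad} if it is not covered by an $r$-slice that avoids $K$. A subpath of $L$ that contains a bad path is bad.

From each path of $L$ we repeatedly cut off the shortest bad initial segment, as long as there is one. Let $M$ be the set of last vertices of these segments. No path in $L-M$ is bad, so it only remains to bound $|M|$. Combine the bad segments of each path of $L$ into groups of $m$ consecutive ones, with fewer than $m$ left over. If this gives $N$ groups in total, then $|M|\le m(N+k)$. It thus suffices to show that $N$ is at most a constant times $|K|$.

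For each group $g$, Proposition~\ref{prop:closed} yields a small closed bundle of length $\ell$ with a set $X_g$ and a first strand $P_g$, all of whose segments are bad. The paths $P_g$ are pairwise disjoint. Call a slab of this bundle \emph{touched} if a vertex of $K$ lies in the slab or in an outer tree of $F^{X_g}$ attached to it. Among any $\ell_0$ consecutive slabs one is touched. Otherwise Proposition~\ref{prop:slice}, applied to these slabs, would cover a bad segment by a slice that avoids $K$. By the choice of $\ell$, there are thus $2\omega+1$ touched inner slabs, no two of which are neighbours.

For each of these slabs $S_i$, take $\hat S_i$ and, if $S_i\cap K=\emptyset$, add an outer tree that meets $K$ together with an edge that attaches it to $S_i$. We call the resulting graphs the \emph{witnesses} of $g$. They are $2\omega+1$ pairwise disjoint connected subgraphs of $L\cup F^{X_g}$, each of which meets both $P_g$ and $K$. Let $E_g$ be the set of vertices of $L$ that are incident with an edge of a witness that is not in $L$. All of them lie on strands, so $E_g\cap X_g=\emptyset$. Each witness contributes at most $2\omega$ of them. Therefore $|E_g|+|X_g|\le\eta$, for the constant $\eta=2\omega(2\omega+1)+2k\omega$.

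Now choose $X\subseteq V(L)$ uniformly at random. A group $g$ \emph{survives} if $X_g\subseteq X$ and $E_g\cap X=\emptyset$, which happens with probability at least $2^{-\eta}$. Fix an $X$ for which at least $2^{-\eta}N$ groups survive. By (F2), the witnesses of all surviving groups are subgraphs of $\Gamma=L\cup F^X$.

By Proposition~\ref{prop:tw} and Lemma~\ref{lem:tw}(b), there is a set $Z\supseteq K$ with $|Z|\le2\omega|K|$ such that each component of $\Gamma-Z$ has at most $2\omega$ neighbours in $Z$. Suppose that $g$ survives and $P_g$ is disjoint from $Z$. Then $P_g$ lies in one component of $\Gamma-Z$, and each of the $2\omega+1$ disjoint witnesses of $g$ contains a neighbour of this component in $Z$. This is impossible. So $P_g$ meets $Z$ for every surviving group $g$. As these paths are disjoint, we conclude that $N\le2^{\eta+1}\omega|K|$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

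We showed that $k$ disjoint paths can be maintained by first-order formulas in arbitrary undirected graphs, and with them all minor-closed properties. The program only maintains spanning forests and a table of flows. The results from graph minor theory enter its correctness proof, where they determine the constants $r$ and $b$.

These constants are enormous, and the arity of the auxiliary relations grows with $k$. Our result therefore does not place the problem, parameterised by $k$, in the classes \textsf{para-S-DynFO} or \textsf{para-ST-DynFO} of \cite{SSVZK20}, which require one program for all values of $k$. Whether it belongs to them is open. We also do not know whether disjoint paths can be maintained in \DynFO{} with arithmetic when polylogarithmically many edges change at once, as is possible for undirected reachability \cite{DKMTVZ20}.

\end{document}
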